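\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}

\title[Small ball volumes by one change of variables]
{Scalar curvature and small ball volumes for $C^1$ metrics:
a proof by one change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.~Wang and Z.~Wang proved that a distributional lower bound on the scalar
curvature of a $C^1$ metric implies the sharp asymptotic upper bound on the
volume of small balls. We give a short proof of their theorem, including its
remainder estimate and its uniformity under $C^1$ convergence. For $g=I+h$ we
substitute $x\mapsto x+\frac12\int_0^1h(sx)x\,ds$ in the volume integral. One
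formula for the derivative of this map controls both the image of the ball and
the Jacobian. The proof uses no geodesics and no singular weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a $C^1$ Riemannian metric on a smooth manifold $M$ without boundary,
of dimension $n\ge2$. The distance is the infimum of the lengths of piecewise
$C^1$ paths, and $B_g(p,t)$ is the open distance ball. We write
$D_r=\{x\in\R^n:|x|<r\}$ and $\omega_n=|D_1|$. Norms, gradients, traces and
measures without a subscript are Euclidean, and repeated indices are summed.

We use the distributional scalar curvature of LeFloch--Mardare \cite{LM} and
Lee--LeFloch \cite{LL}, in the coordinate form of \cite[Definition~1.2]{WW}. In
a chart, let $\Gamma^k_{ij}$ be the Christoffel symbols, let $J=\sqrt{\det g}$,
and put
\begin{align*}
V^k&=J\bigl(g^{ab}\Gamma^k_{ab}-g^{ak}\Gamma^b_{ab}\bigr),\\
F&=Jg^{ab}\bigl(\Gamma^k_{k\ell}\Gamma^\ell_{ab}
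      -\Gamma^k_{b\ell}\Gamma^\ell_{ak}\bigr)
   -\partial_k(Jg^{ab})\Gamma^k_{ab}+\partial_b(Jg^{ab})\Gamma^k_{ak}.
\end{align*}
For smooth metrics, $JR_g=\operatorname{div}V+F$. For $K\in\R$, the
distributional inequality $R_g\ge K$ means that, in every smooth chart,
\begin{equation}\label{eq:def}
-\int V\cdot\nabla\phi\,dx\ \ge\ \int(KJ-F)\,\phi\,dx
\qquad\text{for all }0\le\phi\in C_c^\infty .
\end{equation}
Since $V$, $F$ and $J$ are continuous, mollification extends \eqref{eq:def} to
nonnegative Lipschitz functions $\phi$ with compact support.

The following is the main theorem of \cite{WW}.

\begin{theorem}[{Wang--Wang \cite[Theorem~1.3]{WW}}]\label{thm}
Let $g$ be a $C^1$ metric with $R_g\ge K$, and let $p\in M$. There are $t_p>0$
and a nonnegative function $\varepsilon_p(t)$, tending to $0$ as
$t\downarrow0$, such that
\[
\Vol_g(B_g(p,t))\le\omega_nt^n-\frac{\omega_nK}{6(n+2)}\,t^{n+2}
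   +\varepsilon_p(t)\,t^{n+2},\qquad 0<t<t_p.
\]
In coordinates centered at $p$ with $g(0)=I$ and $Dg(0)=0$, one may take
\[
\varepsilon_p(t)=C_n\bigl(\rho_p(4t)^2+|K|\,t\,\rho_p(4t)\bigr),
\qquad \rho_p(r)=\sup_{|x|\le r}|Dg(x)|.
\]
In particular,
\[
\limsup_{t\downarrow0}\frac{\Vol_g(B_g(p,t))-\omega_nt^n}{t^{n+2}}
\le-\frac{\omega_nK}{6(n+2)}.
\]
If $C^1$ metrics $g_i$ with $R_{g_i}\ge K$ converge to $g$ in
$C^1_{\mathrm{loc}}$, then $t_p$ and $\varepsilon_p$ can be chosen uniformly
for $g$ and all $g_i$.
\end{theorem}

\subsection*{Previous work}
For smooth metrics, the expansion of the volume of a small ball is classical
and is computed in normal coordinates; see Gray \cite{Gray}. A $C^1$ metric need
not have an exponential map. The only earlier proof of Theorem~\ref{thm} that we
know is the one in \cite{WW}, which rests on two lemmas.

The first \cite[Lemma~2.1]{WW} computes the first variation of the volume of a
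distance ball. It constructs minimizing curves by the direct method, uses their
$C^2$ regularity and the geodesic equation to compare them with segments,
expands their energy, and traps the boundary of the ball between two radial
graphs.

The second \cite[Lemma~2.2]{WW} identifies this variation with the pairing of
the linearized scalar curvature and a weight $w_n$. The weight solves the
overdetermined system
\[
D^2w_n-(\Delta w_n)I=\tfrac12\bigl(I-r^{1-n}\,dr\otimes dr\bigr)
\]
and is unbounded when $n\ge3$. The identification requires smoothing the metric
perturbation, integrating by parts twice on annuli, and estimating the boundary
terms at the singularity.

Wang and Wang also show that the volume inequality can fail for H\"older
continuous $W^{1,2}$ metrics \cite[Theorem~1.4]{WW}. A related kernel identity
between linearized volume deficit and linearized scalar curvature is used by Hu
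\cite{Hu} for smooth manifolds of nonnegative sectional curvature.

\subsection*{What is new}
Our contribution is a simpler proof of the whole of Theorem~\ref{thm}. We
replace both lemmas by a computation of the derivative of the explicit map
\[
\Phi(x)=x+\frac12\int_0^1h(sx)\,x\,ds,\qquad h=g-I .
\]
The fundamental theorem of calculus gives $D\Phi=I+\frac12h+A$ with an explicit
matrix $A(x)$, from which two facts can be read off.
\begin{itemize}
\item $A(x)x=0$. This plays the role of the Gauss lemma. Up to a quadratic
error, $\Phi$ maps the distance ball into the Euclidean ball of the same radius.
\item $\tr A$, which measures how $\Phi$ distorts volume, is a radial average of
$\frac12x\cdot V$, again up to a quadratic error. Its integral is therefore
bounded below by testing \eqref{eq:def} with paraboloids.
\end{itemize}
We never need a minimizing curve or a formula for the boundary of the ball.
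There is no equation to solve for a weight, no integration by parts, and no
smoothing or rescaling of the metric.

The map $\Phi$ comes from the homotopy formula in the Poincar\'e lemma, applied
to the one-forms $dx^i+\frac12h_{ij}\,dx^j$. In physics this device is the
radial, or Fock--Schwinger, gauge, and its analogy with normal coordinates is
well known; see \cite{MSV}. From \cite{WW} we keep the idea of normalizing the
metric at $p$ and discarding terms that are quadratic in the perturbation. We
use no result of that paper.

\section{The volume estimate}

\begin{proposition}\label{prop}
There are constants $c_n,C_n>0$ with the following property. Let $g$ be a $C^1$
metric with $R_g\ge K$. Suppose that a chart centered at $p$ contains
$\overline D_{2t}$, that $g(0)=I$, and that $|Dg|\le\rho$ on
$\overline D_{2t}$, where $t\rho\le c_n$. Then
\[
\Vol_g(B_g(p,t))\le\omega_nt^n-\frac{\omega_nK}{6(n+2)}\,t^{n+2}
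 +C_n\bigl(\rho^2+|K|t\rho\bigr)t^{n+2}.
\]
\end{proposition}

\begin{proof}
Put $B=B_g(p,t)$, $h=g-I$ and $\eta=t\rho$. The constants $C$ and those implied
by $O(\cdot)$ depend only on $n$, and $c_n$ is taken sufficiently small. On
$\overline D_{2t}$ we have $h=O(\eta)$, so
\[
g^{-1}=I-h+O(\eta^2),\qquad
\Gamma^k_{ij}=\tfrac12(\partial_ih_{jk}+\partial_jh_{ik}-\partial_kh_{ij})
 +O(\eta\rho).
\]
Substituting in the definitions gives
\begin{equation}\label{eq:taylor}
J=1+\tfrac12\tr h+O(\eta^2),\qquad
V^k=\partial_ih_{ik}-\partial_kh_{ii}+O(\eta\rho),\qquad F=O(\rho^2).
\end{equation}
In $\overline D_{2t}$, Euclidean lengths and $g$-lengths agree up to a factor
$1+O(\eta)$. Hence every path from $p$ of $g$-length less than $t$ stays in
$D_{2t}$, and $D_{(1-C\eta)t}\subset B\subset D_{(1+C\eta)t}$. In particular,
\begin{equation}\label{eq:symdiff}
|B\mathbin{\triangle}D_t|=O(\eta t^n).
\end{equation}

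\medskip\noindent\emph{Step 1: the change of variables.}
Define a $C^1$ map $\Phi\colon D_{2t}\to\R^n$ by
\[
\Phi^i(x)=x^i+\frac12\int_0^1h_{ik}(sx)\,x^k\,ds .
\]
Differentiation under the integral sign, and the fundamental theorem of calculus
for $s\mapsto s\,h_{ij}(sx)$, give
\begin{align*}
\partial_j\Phi^i(x)&=\delta_{ij}
 +\frac12\int_0^1\bigl[h_{ij}(sx)+sx^k(\partial_jh_{ik})(sx)\bigr]\,ds,\\
h_{ij}(x)&=\int_0^1\bigl[h_{ij}(sx)+sx^k(\partial_kh_{ij})(sx)\bigr]\,ds.
\end{align*}
Therefore
\begin{equation}\label{eq:key}
D\Phi=I+\tfrac12h+A,\qquad
A_{ij}(x)=\frac12\int_0^1sx^k\,(\partial_jh_{ik}-\partial_kh_{ij})(sx)\,ds .
\end{equation}
The expression in parentheses is antisymmetric in $j$ and $k$. By
\eqref{eq:taylor}, its trace over $i$ and $j$ is $V^k+O(\eta\rho)$. Thus
\begin{equation}\label{eq:A}
A=O(\eta),\qquad A(x)x=0,\qquad
\tr A(x)=\frac12\int_0^1sx\cdot V(sx)\,ds+O(\eta^2).
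\end{equation}
In particular $\|D\Phi-I\|\le C\eta\le\frac12$ on the convex set $D_{2t}$. So
$\Phi$ is injective and $\det D\Phi>0$. As $\Phi(0)=0$, we also have
$|\Phi(x)-x|\le C\eta|x|$ and $|\Phi(x)|\ge|x|/2$.

\medskip\noindent\emph{Step 2: the image of the ball.}
Let $u=|\Phi|$. For $x\ne0$ put $\nu=\Phi/|\Phi|$, so that
$\nabla u=(D\Phi)^{T}\nu$. Since $Ax=0$,
\[
A\nu=\frac{A(\Phi-x)}{|\Phi|}=O(\eta^2).
\]
By \eqref{eq:key}, $D\Phi\,g^{-1}(D\Phi)^T=I+A+A^T+O(\eta^2)$. Hence
\[
|du|_g^2=\nu\cdot D\Phi\,g^{-1}(D\Phi)^T\nu
 =1+2\,\nu\cdot A\nu+O(\eta^2)=1+O(\eta^2).
\]
Each $x\in B\setminus\{0\}$ is reached from $0$ by a path in $D_{2t}$ of
$g$-length less than $t$. Integrating $du$ along this path, from its last visit
to $0$, gives $u(x)<(1+C\eta^2)t$. So $\Phi(B)\subset D_{(1+C\eta^2)t}$, and
\begin{equation}\label{eq:image}
\int_B\det D\Phi\,dx=|\Phi(B)|\le\omega_nt^n+C\eta^2t^n .
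\end{equation}

\medskip\noindent\emph{Step 3: the Jacobian.}
By \eqref{eq:key} and \eqref{eq:taylor},
\[
\det D\Phi=1+\tfrac12\tr h+\tr A+O(\eta^2)=J+\tr A+O(\eta^2).
\]
Integrate over $B$. Since $\tr A=O(\eta)$, \eqref{eq:symdiff} allows us to
replace $B$ by $D_t$ in the integral of $\tr A$, with error $O(\eta^2t^n)$.
Using \eqref{eq:A} and substituting $y=sx$, we obtain
\begin{equation}\label{eq:volume}
\Vol_g(B)=|\Phi(B)|-\frac12\int_0^1s^{-n}\int_{D_{st}}y\cdot V(y)\,dy\,ds
 +O(\eta^2t^n).
\end{equation}

\medskip\noindent\emph{Step 4: the curvature bound.}
By \eqref{eq:taylor}, $KJ-F\ge K':=K-C(\rho^2+|K|\eta)$ on $D_{2t}$. For
$0<r\le t$, test \eqref{eq:def} with $\phi_r(y)=\frac12(r^2-|y|^2)_+$, whose
gradient is $-y$ on $D_r$. This gives
\[
\int_{D_r}y\cdot V(y)\,dy\ \ge\ K'\int\phi_r\,dy
 =\frac{\omega_nK'}{n+2}\,r^{n+2}.
\]
Insert this and \eqref{eq:image} in \eqref{eq:volume}. Since
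$\frac12\int_0^1s^2\,ds=\frac16$,
\[
\Vol_g(B)\le\omega_nt^n-\frac{\omega_nK'}{6(n+2)}\,t^{n+2}+C\eta^2t^n .
\]
As $\eta=t\rho$, this is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

It remains only to choose coordinates. Fix a chart centered at $p$. In it, let
$P=g(0)^{-1/2}$ and define the quadratic polynomial map $\psi_g$ by
\[
\psi_g^k(x)=(Px)^k-\tfrac12\Gamma^k_{ab}(0)\,(Px)^a(Px)^b .
\]
This is a diffeomorphism near $0$. The metric $\tilde g=\psi_g^*g$ satisfies
$\tilde g(0)=I$. By the transformation law, its Christoffel symbols vanish at
$0$, so $D\tilde g(0)=0$. Thus coordinates as in the theorem exist.

In any such coordinates, $\rho_p(r)\to0$ as $r\downarrow0$, because the metric
is $C^1$. Choose $t_p$ so that the chart contains $\overline D_{4t_p}$ and
$t_p\,\rho_p(4t_p)\le c_n$. For $t<t_p$, Proposition~\ref{prop} with
$\rho=\rho_p(4t)$ gives the volume bound with the stated $\varepsilon_p$. The
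bound on the upper limit follows.

Now let $g_i\to g$ in $C^1_{\mathrm{loc}}$, with $R_{g_i}\ge K$. The
coefficients of the polynomials $\psi_{g_i}$ converge to those of $\psi_g$, and
all these maps have invertible linear part. So there is one $r_0>0$ such that
they all embed $D_{2r_0}$ in a fixed compact subset of the original chart. By
the chain rule, $\tilde g_i=\psi_{g_i}^*g_i$ converges to $\tilde g$ in
$C^1(\overline D_{r_0})$. For $r\le r_0$ put
\[
\rho^*(r)=\sup_i\,\sup_{|x|\le r}|D\tilde g_i(x)|<\infty .
\]
This also bounds $|D\tilde g|$ on $\overline D_r$. The functions $D\tilde g_i$
are continuous and converge uniformly on $\overline D_{r_0}$, so they are
equicontinuous. They all vanish at $0$, so $\rho^*(r)\to0$ as $r\downarrow0$.
Choose $t_p\le r_0/4$ with $t_p\,\rho^*(4t_p)\le c_n$. Proposition~\ref{prop}
with $\rho=\rho^*(4t)$ then gives the volume bound for $g$ and for every $g_i$
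on $0<t<t_p$, with the common function
\[
\varepsilon_p(t)=C_n\bigl(\rho^*(4t)^2+|K|\,t\,\rho^*(4t)\bigr).
\]
This completes the proof. \qed

\begin{remark}
The proof also explains the singular weight of \cite{WW}: it is a superposition
of the paraboloids in Step~4. Indeed, as a function of $r=|x|\in(0,1]$, the
integral $-\frac12\int_0^1s^{-n}\phi_s(x)\,ds$ vanishes at $r=1$ and has
derivative $\frac r2\int_r^1s^{-n}\,ds=\frac{r^{2-n}-r}{2(n-1)}$. It therefore
equals
\[
w_n(r)=-\frac1{2(n-1)}\int_r^1(s^{2-n}-s)\,ds .
\]
\end{remark}

\end{document}
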